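\documentclass[aps,prd,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\te}{t_{\rm end}}
\newcommand{\cA}{\mathcal A}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Pump polarization and instantaneous thermalization in a holographic strange metal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holographic strange metal has been predicted to display its final equilibrium conductivity as soon as a laser pulse ends, provided that the pulse has no DC component. We determine the accuracy of this statement at large pump frequency $\omega$, with error bounds for the nonlinear bulk equations at any charge density and fluence. After a circularly polarized pulse, the geometry and the optical conductivity are thermal up to terms smaller than every power of $1/\omega$, uniformly in the delay and in the probe frequency. For a general DC-free waveform the conductivity is thermal up to $O(\omega^{-4})$. This exponent is optimal, since a linearly polarized pulse leaves an anisotropy of that order, which we compute. A two-color pulse excites the slow momentum mode at order $\omega^{-3}$, although its spectrum has no overlap with that mode to any order. The absence of a DC component is therefore insufficient for thermalization to all orders, while a dynamical rotation symmetry of the pump guarantees it.
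\end{abstract}

\maketitle

\section{Introduction}

A basic question of non-equilibrium physics is what a strongly interacting system looks like just after it has been driven hard. Pump-probe spectroscopy poses it directly: one laser pulse deposits energy, and a second, weak one measures the conductivity after an adjustable delay. For metals without quasiparticles, holography offers a rare opportunity to calculate the answer, because it turns the experiment into an initial-boundary value problem in general relativity.

At zero charge density this problem can be solved exactly in 2+1 boundary dimensions. Any homogeneous electric field produces a Vaidya spacetime \cite{HIS,BCC}, which is a static black brane from the moment the field is switched off. A probe applied later sees only that brane. This is known as instantaneous thermalization \cite{BM}. It has a counterpart in the large-$q$ Sachdev-Ye-Kitaev model \cite{EKSS}, where it likewise concerns correlators with both times after the quench \cite{OL}.

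At finite density the field pushes on the charges, and the Vaidya solution is lost. Withers studied the resulting dynamics numerically in a model with momentum relaxation \cite{Withers}. For oscillating, linearly polarized pulses in the same model, Bagrov, Craps, Galli, Ker\"anen, Keski-Vakkuri and Zaanen \cite{B1,B2} found numerically that the conductivity still thermalizes effectively at once, unless the pulse has a DC component. They also showed that a formal expansion at large pump frequency $\omega$ starts with a Vaidya metric, and that its first correction is smaller than any power of $1/\omega$ after the pulse. Their criterion for thermalization comes from linear response: a quasinormal mode (QNM) is excited in proportion to the Fourier transform of the pulse at the frequency of the mode. However, a pump that changes the temperature appreciably acts nonlinearly, and products of oscillating fields contain slowly varying parts. Whether these spoil instantaneous thermalization was left undetermined.

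Here we control the large-$\omega$ expansion to all orders, including its remainder and the entire subsequent evolution. \emph{Thermalization is instantaneous to all orders in $1/\omega$ for circularly polarized light, whereas it fails at order $\omega^{-4}$ for linearly polarized light and at order $\omega^{-3}$ for two-color light.} All three pulses satisfy the linear response criterion.

Several ideas are borrowed from other settings. Selection rules from dynamical symmetries are standard in harmonic generation and in ratchets \cite{AAM,FYZ}, and two-color current injection is known in semiconductors \cite{Atanasov}. Rotating fields have been studied holographically on probe branes \cite{HKMO} and at zero density \cite{AG}. Cubic response has been computed for other models of strange metals \cite{KSV,HL}, with a quadrupolar channel already present in \cite{KSV}. High-frequency expansions of the Einstein equations go back to \cite{CB}; for rigorous versions see \cite{Touati,HuneauLuk}.

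\section{Setup}

We use the model of \cite{AW,B1}, in units $2\kappa_4^2=1$,
\be
S=\int d^4x\sqrt{-g}\Big[R+6-\frac12\sum_{I=1}^2(\partial\phi_I)^2-\frac14F^2\Big].
\ee
To allow for any polarization we take the general homogeneous ansatz
\begin{align}
ds^2&=\frac1{z^2}\Big[-N\,(f\,dv^2+2\,dv\,dz)+h_{ij}(dx^i+U^idv)(dx^j+U^jdv)\Big],\qquad \det h=1,\nonumber\\
A&=A_v\,dv-a_i\,dx^i,\qquad \phi_I=kx^I+\Phi_I .\label{ansatz}
\end{align}
All functions depend on $(v,z)$. Dots and primes denote $\partial_v$ and $\partial_z$, and $v=t$ on the boundary $z=0$. There we impose $N=f=1$, $h=1$, $U=\Phi=0$ and $a=\cA(t)\equiv\int_{-\infty}^tE\,dt'$. We write $\gamma$ for the traceless part of $h$ and define
\be
q=-\frac{hU'}{Nz^2},\qquad kb=q-\rho a ,\label{qb}
\ee
where $\rho$ is the charge density. Let $-M(v)$ and $\gamma_3(v)$ be the coefficients of $z^3$ in $f$ and $\gamma$. The energy density, current, momentum density and traceless stress are
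\be
\epsilon=2M,\qquad J=E-a'|_{z=0},\qquad P=q|_{z=0},\qquad \Pi=3\gamma_3 .
\ee

In equilibrium $N=1$, $a=b=\gamma=0$, $A_v=\mu-\rho z$, and $f$ equals
\be
f_M=1-\tfrac12k^2z^2-Mz^3+\tfrac14\rho^2z^4 .
\ee
The horizon $z_0$ is the first zero of $f_M$, and $\mu=\rho z_0$. We start from any such state with $k\neq0$ and positive temperature, and work on $0\le z\le z_*$ with $z_*$ slightly beyond the initial horizon. The function $z^4(f_M/z^3)'=-3+k^2z^2/2+\rho^2z^4/4$ is increasing, independent of $M$, and negative at that horizon. Hence $z_*$ can be chosen so that, for the initial mass and all larger ones, $f_M$ has a single, simple zero in the interval and $f_M(z_*)<0$.

The distance from equilibrium on a slice of constant $v$ is measured by
\be
D_n=D_n^V+D_n^T,\qquad D_n^V=\|(a',b',q)\|_{C^n[0,z_*]},\qquad D_n^T=\|\gamma/z^3\|_{C^n[0,z_*]} .
\ee
The constraint equations bound $N-1$, $f-f_M$, $U$ and $\Phi$ in terms of $D_n$. After the pump $D_n$ also bounds $J$, $P$ and $\Pi$.

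We consider pumps of the form
\be
E(t)=e(t,\omega t),\label{pump}
\ee
where $e(t,\theta)$ is smooth, $2\pi$-periodic with zero mean in $\theta$, and vanishes unless $0<t<\te$. The function $e$ is held fixed as $\omega$ grows, so the heating stays finite. Its amplitude and duration are arbitrary. Our main examples are
\begin{align}
\text{circular:}\quad&e=\Omega(t)\,(\cos\theta,\sin\theta),\label{circ}\\
\text{linear:}\quad&e=\Omega(t)\cos\theta\;\hat x,\label{lin}\\
\text{two-color:}\quad&e=[\Omega_1(t)\cos\theta+\Omega_2(t)\cos(2\theta+\varphi)]\,\hat x .\label{two}
\end{align}
We say that the pump has a dynamical symmetry of angle $\chi$ if, for some constant $\theta_0$,
\be
e(t,\theta+\theta_0)=R_\chi\,e(t,\theta),\label{sym}
\ee
with $R_\chi$ the rotation by $\chi$. The pump \eq{circ} admits every $\chi$. Counter-rotating circular fields at $\omega$ and $2\omega$ admit $\chi=2\pi/3$, and linear or elliptic light admits $\chi=\pi$.

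\section{Probe conductivity}

A weak homogeneous field $\delta E$, applied after $\te$, induces the current $\delta J(t)=\int dt'\,\sigma(t,t')\,\delta E(t')$. In this model
\be
\sigma_{ij}(t,t')=\delta_{ij}\,\delta(t-t')+\Theta(t-t')K_{ij}(t,t'),
\ee
with a regular kernel $K$. As in \cite{B1,Lenarcic}, the optical conductivity at probe frequency $\nu$ is
\be
\sigma(\nu,t)=1+\int_t^{t_m}dt''\,e^{i\nu(t''-t)}K(t'',t).\label{sigma}
\ee
We allow $t_m=\infty$. The energy density is constant after the pump, and $K_{\rm eq}$ and $\sigma_{\rm eq}$ refer to the equilibrium state with that energy density.

One part of $K$ can be found exactly in any homogeneous state (Appendix~\ref{app:eom}):
\be
K_{ij}(t,t')=-\tfrac18\,\Pi_{ij}(t')\,(t-t')^2+O\big((t-t')^3\big).\label{short}
\ee
This is the out-of-equilibrium form of the stress tensor term in the operator product expansion of two currents \cite{KSSW}. It shows that the conductivity cannot be thermal while the pressure is anisotropic.

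\section{Results}

For any pump \eq{pump} and sufficiently large $\omega$, the nonlinear solution exists on $0\le z\le z_*$ for all $v$. Our main result concerns pumps with enough symmetry.

\medskip\noindent\textbf{1. Thermalization to all orders.} \emph{Suppose that the pump has a dynamical symmetry whose angle is not a multiple of $\pi$. For all $n$ and $p$ there are constants $C,\lambda,\omega_0>0$ such that}
\be
D_n(t)+\big|\partial_t^n[K(t,t')-K_{\rm eq}(t-t')]\big|\le C\,\omega^{-p}\,e^{-\lambda(t-\te)}\label{main}
\ee
\emph{for all $\omega>\omega_0$ and $t\ge t'\ge\te$.}
\medskip

Integrating in \eq{sigma} gives $|\sigma(\nu,t)-\sigma_{\rm eq}(\nu)|\le (C/\lambda)\,\omega^{-p}$ for every $t\ge\te$ and every real $\nu$, including $\nu=0$. The density, the momentum relaxation and the rise in temperature need not be small. For the pump \eq{circ} the final state is fixed by
\be
\epsilon_F-\epsilon_I=\Big(1+\frac{\rho^2}{4\omega^4}\Big)\int\Omega^2dt+O(\omega^{-5}).\label{heat}
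\ee

The mechanism is simple. At each order in $1/\omega$ the solution has an oscillating part, which disappears with the pump, and a cycle-averaged part, which survives it. The averaged part is invariant under $R_\chi$. All propagating homogeneous fields have spin one or two under rotations, so their averages vanish and only the mass can change. Appendices~\ref{app:transport} and \ref{app:expansion} prove this with a bound on the remainder, and Appendix~\ref{app:late} extends the bound to all later times. They also give the following.

\medskip\noindent\textbf{2. General waveforms.} \emph{For every pump \eq{pump}, the bound \eq{main} holds with $p=4$ for the conductivity and for $D_n^T$, and with $p=3$ for $D^V_n$. If the pump has a dynamical symmetry of angle $\pi$, it holds for $D_n^V$ with every $p$.}
\medskip

The quiver motion of the charges produces stresses of order $\omega^{-2}$, so the exponent four reflects a cancellation. The next two results, derived in Appendix~\ref{app:leading}, show that neither exponent can be raised when $\rho\ne0$.

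\medskip\noindent\textbf{3. Linear polarization.} \emph{At the end of the pump \eq{lin},}
\be
\lim_{\omega\to\infty}\omega^4\,(\Pi_{xx}-\Pi_{yy})=-\frac{\rho^2(\epsilon_F-\epsilon_I)}{16}\,\big[1+O(\te^2)\big].\label{aniso}
\ee
Here the last factor refers to shortening the envelope at fixed shape and fluence, after taking $\omega\to\infty$. For an envelope of any length the limit is determined by the linear equation \eq{geq}.
\medskip

By \eq{short}, a probe applied at the end of such a pulse measures
\be
K_{xx}-K_{yy}\simeq\frac{\rho^2(\epsilon_F-\epsilon_I)}{128\,\omega^4}\,(t-\te)^2 ,
\ee
while every equilibrium state is isotropic. The next term in $t-\te$ is also $O(\omega^{-4})$ by result 2. The conductivity thus departs from its thermal form at exactly this order.

\medskip\noindent\textbf{4. Two colors.} \emph{At order $\omega^{-3}$ the pump \eq{two} excites the momentum relaxation mode, $P_x=P_*e^{-(t-\te)/\tau_Q}$. To leading order in $k$ and in the pump amplitude,}
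\be
P_*=-\frac{15}{256}\,\frac{k^2\rho z_0^3}{\omega^3}\Big(1-\frac{\mu\rho}{\epsilon}\Big)\sin\varphi\int\Omega_1^2\,\Omega_2\,dt .\label{Pstar}
\ee
\medskip

The field exerts no net impulse, so this momentum comes from the axion background, as the factor $k^2$ shows. Its direction is set by the relative phase of the two colors, and it persists for the long time $\tau_Q\simeq3\epsilon z_0^2/2k^2$ \cite{Davison}.

The Fourier transform of \eq{pump} is smaller than any power of $1/\omega$ on every bounded set of complex frequencies. Linear response therefore misses both \eq{aniso} and \eq{Pstar}. One can even make the transform vanish exactly at zero and at finitely many other prescribed frequencies, by subtracting fixed bump functions with coefficients of that size. None of our results is affected by such a change.

\section{Discussion}

The prediction of \cite{B1,B2} holds in a strong form for circular polarization. For other waveforms its accuracy is limited by the power laws above. Our statements concern homogeneous states of the classical bulk theory at large $\omega$ and fixed envelope, and we have not estimated $C$ or $\omega_0$. They do not cover the simulations of \cite{B1} at $\omega\le\mu/2$, and do not conflict with them. Those simulations used long pulses, for which the anisotropy should decay largely while the envelope is still falling.

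It was conjectured in \cite{B1} that instantaneous thermalization extends to large classes of holographic theories. We have not settled this, but the proof identifies a property that matters: the model has no propagating homogeneous field of spin zero. A dilaton or a condensate would be such a field, and no polarization could remove its cycle average by symmetry. We expect such theories generically to ring down even after a circular pulse.

The results also suggest differential measurements, which compare pumps of equal fluence. In the model, switching from linear to circular polarization removes the leading non-thermal signal, and reversing $\varphi$ reverses the two-color current. The latter effect lasts for a time $\tau_Q$, so observing it would not require resolving the end of the pump.

\appendix

\section{Equations of motion}\label{app:eom}

We use the shorthand
\be
\nabla X\!\cdot\!\nabla Y=fX'Y'-\dot XY'-X'\dot Y,\qquad
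\nabla\!\cdot\!(w\nabla X)=(wfX')'-(w\dot X)'-\partial_v(wX').
\ee
To retain all constraints, temporarily replace $U dv$ by the one-form $\mathcal U=Udv+U_zdz$, and write $A=C\,dv-a_i(dx^i+\mathcal U^i)$. Kaluza-Klein reduction on $x^i$ gives, up to total derivatives,
\begin{align}
L={}&-\frac{2fN'}{Nz^3}+\frac{6N}{z^4}-\frac{k^2N}{2z^2}\tr h^{-1}-\frac{\tr(h^{-1}\nabla h)^2}{4z^2}-\frac12\nabla a^T\!\cdot h^{-1}\nabla a\nonumber\\
&+\frac{\mathcal G^Th\,\mathcal G}{2Nz^2}+\frac{(C'-a^T\mathcal G)^2}{2N}-\frac{(\nabla\Phi-k\,\mathcal U)^2}{2z^2},\qquad \mathcal G=U'-\dot U_z .\label{L0}
\end{align}
Gauss's law and charge conservation give $C'-a^T\mathcal G=-\rho N$ with constant $\rho$. By \eq{qb}, $\partial L/\partial\mathcal G=-kb$. Varying $U$ and $U_z$, and then setting $U_z=0$, we obtain
\be
\Phi'=z^2b',\qquad \dot\Phi=kU+z^2(fb'-\dot b).
\ee
Thus $b$ is the two-dimensional dual of $\Phi$. A Legendre transformation of the second line of \eq{L0} to the variables $\rho$ and $b$ yields $L=-2fN'/(Nz^3)+N\mathcal V-\mathcal K/2$, where
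\begin{align}
\mathcal V&=\frac6{z^4}-\frac{k^2}{2z^2}\tr h^{-1}-\frac{\rho^2}2-\frac{z^2}2\,q^Th^{-1}q,\qquad q=\rho a+kb,\\
\mathcal K&=\frac{\tr(h^{-1}\nabla h)^2}{2z^2}+\nabla a^T\!\cdot h^{-1}\nabla a+z^2\,\nabla b^T\!\cdot\nabla b .
\end{align}
Varying $f$ and $N$ gives the radial constraints
\be
\frac{N'}{N}=-\frac{z^3}4\frac{\partial\mathcal K}{\partial f},\qquad
f=f_M+\frac{z^3}2\int_0^z(\mathcal V_0-N\mathcal V)\,dz ,\label{constr}
\ee
with $\mathcal V_0=6/z^4-k^2/z^2-\rho^2/2$. Varying $a$ and $b$ gives
\be
\nabla\!\cdot\!(h^{-1}\nabla a)=\rho Nz^2h^{-1}q,\qquad \nabla\!\cdot\!(z^2\nabla b)=kNz^2h^{-1}q .\label{ab}
\ee
Varying $h$ gives $\nabla\!\cdot\!(z^{-2}h^{-1}\nabla h)=-(h^{-1}\Sigma)^{\rm TF}$, where TF denotes the traceless part and
\be
\Sigma=\nabla a\cdot\nabla a^T+Nz^2qq^T+k^2Nz^{-2}\,\mathbf 1 .
\ee
Multiply by $h$ and use the fact that a traceless $2\times2$ matrix squares to a multiple of the identity. The traceless part of the result is
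\be
\nabla\!\cdot\!(z^{-2}\nabla\gamma)=\mathcal R\equiv-\Sigma^{\rm TF}+\frac\gamma2\Big[\frac{\tr(h^{-1}\nabla h)^2}{z^2}+\tr h^{-1}\Sigma\Big],\label{gam}
\ee
with $h=\gamma+(1+\frac12\tr\gamma^2)^{1/2}\,\mathbf 1$. As usual in Bondi gauge \cite{Bondi}, the Bianchi identity reduces the remaining Einstein equations to one condition at $z=0$. This is the energy Ward identity
\be
\dot M=\tfrac12E\cdot J .\label{Mdot}
\ee
The equations are covariant under rotations. They are also invariant under the constant shift
\be
a\to a-a_0,\qquad b\to b+\rho a_0/k .\label{shift}
\ee

To derive \eq{short}, insert $a=\cA+a_1z+a_2z^2+\dots$ in the first of \eq{ab}. The orders $z^0$, $z^1$ and $z^2$ read
\be
\dot a_1=a_2,\qquad 4\dot a_2=6a_3-k^2a_1,\qquad 6\dot a_3=12a_4-3k^2a_2-3Ma_1+3\gamma_3(E-a_1)-\rho P.\label{bdy}
\ee
A probe $\delta E=\hat n\,\delta(t-t')$ leaves $\delta a_1$ and $\delta a_2$ continuous and makes $\delta a_3$ jump by $\gamma_3\hat n/2$. Just after $t'$ we therefore have $\delta a_1=\delta\dot a_1=0$ and $\delta\ddot a_1=\frac34\gamma_3\hat n$. Since $K\hat n=-\delta a_1$, this proves \eq{short}.

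\section{Evolution as a transport problem}\label{app:transport}

We now remove the singular coefficients at $z=0$ and cast the equations as a nonlocal transport equation, in the spirit of \cite{Christodoulou}. Set $\alpha=a-\cA$ and $c=zb$, both of which vanish at $z=0$. Equations \eq{ab} and \eq{gam} become
\begin{align}
2\dot\alpha'&=(f\alpha')'-\nabla h\cdot h^{-1}\nabla a-\rho Nz^2q,\label{eal}\\
2\dot c'&=(fc')'-f'c/z-kNz\,h^{-1}q,\label{ec}\\
2(\dot\gamma/z)'&=(f\gamma')'/z-2f\gamma'/z^2-z\mathcal R .\label{eg}
\end{align}
Applying $z^{-2}\partial_zz^2$ to the last equation gives
\be
2\,\partial_v(\gamma''/z)=\big((f\gamma')'/z\big)'-3\mathcal R-z\mathcal R' .\label{ew}
\ee
As unknowns we take $M$ and
\be
Y=\big(\alpha'',\,c'',\,\gamma''/z\,;\ \alpha'(0),\,c'(0)\big).
\ee
The norm $\|Y\|_n$ is the $C^n[0,z_*]$ norm of the three functions plus the size of the two boundary values. The operator $\partial$ acts as $\partial_z$ on the functions and as zero on the boundary values. We claim that the field equations are equivalent to \eq{Mdot} together with
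\be
\dot Y=\tfrac12f\,\partial Y+G(Y,M;\cA,E),\qquad G(0,M;0,E)=0,\label{tr}
\ee
where $f$ and $G$ lose no derivatives. That is, they are smooth maps in the norm $\|\cdot\|_n$ for each $n$, with derivatives bounded on bounded sets.

If $w\in C^n$, then $z^{-j-1}\int_0^zy^jw(y)dy=\int_0^1y^jw(yz)dy$ is in $C^n$, and $z$ times this function is in $C^{n+1}$. Finite $\|Y\|_n$ therefore implies
\be
\alpha',\quad c',\quad b,\quad zb',\quad \gamma'/z,\quad \gamma/z^2\ \in\ C^{n+1}.
\ee
The first constraint \eq{constr} then gives $(N-1)/z^4\in C^{n+1}$, and the second gives $f\in C^{n+2}$. On a given slice, \eq{eal} and \eq{eg} form a linear system of ordinary differential equations for $(\dot\alpha,\dot\gamma/z)$, with $C^n$ coefficients and zero data at $z=0$. Hence $\dot\alpha$, $\dot\gamma/z$ and $\mathcal R$ lie in $C^{n+1}$.

Now consider \eq{ew} and the $z$ derivatives of \eq{eal} and \eq{ec}. Apart from $f\partial Y$, all terms on their right-hand sides lie in $C^n$. At $z=0$, \eq{eal} and \eq{ec} give $2\dot\alpha'(0)=\alpha''(0)$ and $2\dot c'(0)=c''(0)$. This is the form \eq{tr}, and integrating in $z$ recovers the original equations. Each step involved only products, smooth functions, bounded integral operators and the solution of a linear differential equation, so the maps are smooth. Finally, for $Y=0$ and $\cA=0$ we have $a'=q=\gamma=0$, and \eq{eal}--\eq{eg} give $\dot\alpha=\dot c=\dot\gamma=0$ for any $E$. This proves the claim.

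Equation \eq{tr} contains $E$ but no derivative of $E$, which makes the following estimate uniform in $\omega$. Write $Z=(Y,M)$. Let $Z^{\rm app}$ have the correct initial data and satisfy \eq{Mdot} and \eq{tr} on $[0,\te]$ up to a residual of norm $\|\cdot\|_n\le\delta$, with $n\ge1$. Assume that $\|Z^{\rm app}\|_{n+1}$ and $|E|$ are bounded, and that $f^{\rm app}(z_*)$ is negative and bounded away from zero, uniformly in $\omega$. Then for small $\delta$ the exact solution exists on $[0,\te]$ and
\be
\|Z-Z^{\rm app}\|_n\le C\delta ,\label{stab}
\ee
with $C$ independent of $\omega$.

To see this, note that $\Delta=Y-Y^{\rm app}$ obeys
\be
\dot\Delta-\tfrac12f\partial\Delta=\tfrac12(f-f^{\rm app})\,\partial Y^{\rm app}+G-G^{\rm app}+O(\delta).
\ee
As long as $Z-Z^{\rm app}$ is small, $f(0)>0>f(z_*)$. The characteristics $dz/dv=-f/2$, followed backward in time, then stay in $[0,z_*]$, and no boundary condition is needed. Differentiate up to $n$ times, integrate along the characteristics and include \eq{Mdot}. This gives
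\be
\|Z-Z^{\rm app}\|_n(v)\le C\int_0^v\big(\|Z-Z^{\rm app}\|_n+\delta\big)dv',
\ee
and Gronwall's inequality yields \eq{stab}. Local existence follows from the usual iteration, with $f$ and $G$ evaluated on the previous iterate. The bound \eq{stab} keeps $Z-Z^{\rm app}$ small and so continues the solution to $\te$.

\section{Large-frequency expansion to all orders}\label{app:expansion}

Treat $\theta=\omega v$ as an independent variable, so that $d/dv=\partial_v+\omega\partial_\theta$. A bar or $\av{\cdot}$ denotes the mean over $\theta$, and a tilde the oscillating part. Repeated integration by parts gives the uniform asymptotic series
\be
\cA\sim\sum_{j\ge0}(-1)^j\omega^{-j-1}\,\partial_v^j\partial_\theta^{-j-1}e ,
\ee
where $\partial_\theta^{-1}$ is the antiderivative of zero mean. All terms vanish for $v\ge\te$.

Write \eq{Mdot} and \eq{tr} as $dZ/dv=\mathcal F$ and insert $Z=\sum_j\omega^{-j}Z_j(v,\theta)$. At leading order we take
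\be
Z_0=(0,M_0(v)),\qquad \dot M_0=\tfrac12\av{e^2},
\ee
which is the Vaidya metric of \cite{B1}. We abbreviate $f_0=f_{M_0}$. Since $M_0$ is nondecreasing, $f_0(z_*)<0$ throughout. If $\mathcal F_j$ is the coefficient of $\omega^{-j}$ in $\mathcal F$, the equations at order $\omega^{-j}$ are
\be
\partial_v\bar Z_j=\av{\mathcal F_j},\qquad \partial_\theta\tilde Z_{j+1}=\tilde{\mathcal F}_j-\partial_v\tilde Z_j .\label{rec}
\ee
The first holds for $j=0$ because $G(0,M;0,E)=0$. Suppose that $Z_0,\dots,Z_{j-1}$ and $\tilde Z_j$ are known. The first equation is then a linear transport equation for $\bar Z_j$, with principal part $\frac12f_0\partial$, bounded lower-order operators and a smooth source. It has a unique smooth solution with zero initial data. The second equation then determines $\tilde Z_{j+1}$ uniquely.

Truncating the series at high enough order gives an approximate solution whose residual is smaller than any prescribed power of $1/\omega$. By \eq{stab}, the series is asymptotic to the exact solution on $[0,\te]$ in every norm $\|\cdot\|_n$. A change of $E$ that is uniformly smaller than all powers of $1/\omega$ only adds to the residual.

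The series has two further properties. First, $\tilde Z_j=0$ for $v\ge\te$. This follows by induction from the second of \eq{rec}, since $\mathcal F$ has no explicit dependence on $\theta$ there.

Second, if \eq{sym} holds, then $R_\chi^{-1}Z_j(v,\theta+\theta_0)$ solves the same recursion with the same initial data. By uniqueness it equals $Z_j(v,\theta)$, and averaging gives
\be
R_\chi\bar\alpha_j=\bar\alpha_j,\qquad R_\chi\bar c_j=\bar c_j,\qquad R_\chi\bar\gamma_jR_\chi^T=\bar\gamma_j .
\ee
The rotation has eigenvalues $e^{\pm i\chi}$ on vectors and $e^{\pm2i\chi}$ on traceless symmetric tensors. If $\chi$ is not a multiple of $\pi$, all $\bar Y_j$ vanish. Together with the first property this shows that
\be
\|Y(\te)\|_n+|\cA(\te)|=O(\omega^{-p})\qquad\text{for all }n,p.\label{endsmall}
\ee
For $\chi=\pi$ the same conclusion holds for the vector components of $Y$.

\section{Evolution after the pump}\label{app:late}

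For $v\ge\te$ we have $E=0$ and constant $M=M_F$. We set $\cA=0$ by the shift \eq{shift}, which changes $Y$ by less than any power of $1/\omega$. Let $\mathcal L$ be the linearization of \eq{tr} at $Y=0$ and $M=M_0(\te)$. In this appendix $f_0$ and $z_0$ refer to that static brane.

\emph{Linear decay.} Linearizing \eq{ew} and the derivatives of \eq{eal} and \eq{ec} gives $\mathcal L=\mathcal L_0+\mathcal C$. Here $\mathcal L_0$ acts as $\frac12f_0\partial_z+f_0'$ on each of the three functions in $Y$, and as $-1$ on the boundary values. The remainder satisfies $\|\mathcal CY\|_{n+1}\le C\|Y\|_n$, so it is compact.

Under the evolution generated by $\mathcal L_0$, let $w^{(j)}$ be the $j$th derivative of one of these functions. Along a characteristic, $\exp(\beta\int_0^zf_0\,dz)\,w^{(j)}$ grows at the rate
\be
(1+j/2)f_0'-\beta f_0^2/2 ,\label{red}
\ee
up to sources containing lower derivatives. Since $f_0'<0$ at the only zero of $f_0$, this rate is negative on all of $[0,z_*]$ for large $\beta$. This is the redshift effect \cite{DR}. By induction on $j$, $e^{v\mathcal L_0}$ decays exponentially in each norm.

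We use two facts about strongly continuous semigroups \cite[Sec.~IV.2]{EN}. Adding a compact operator to the generator does not change the essential growth bound. If that bound is negative and the generator has no eigenvalue with ${\rm Re}\,s\ge0$, the semigroup decays exponentially in norm.

To exclude such eigenvalues we follow the argument of \cite{HH}. Take a mode proportional to $e^{sv}$. Multiply the linearized equations \eq{ab} and \eq{gam} by $\alpha^*$, $b^*$ and $\gamma^*$, add them, and integrate over $[0,z_0]$. The result is $\mathcal E+s(H+iH')=0$, where $H'$ is real and
\begin{align}
\mathcal E&=\int_0^{z_0}\Big[f_0\big(|\alpha'|^2+z^2|b'|^2+z^{-2}|\gamma'|^2\big)+z^2|q|^2+k^2z^{-2}|\gamma|^2\Big]dz,\\
H&=\big(|\alpha|^2+z^2|b|^2+z^{-2}|\gamma|^2\big)_{z=z_0}.
\end{align}
Suppose that ${\rm Re}\,s\ge0$. If $\mathcal E>0$, then $s\neq0$ and $H=-\mathcal E\,{\rm Re}(1/s)\le0$. If $\mathcal E=0$, the mode vanishes on $[0,z_0]$ because $k\ne0$. In both cases it vanishes at $z_0$. The Frobenius exponents there are $0$ and $2s/f_0'(z_0)$, and the second has nonpositive real part. A regular solution is therefore determined by its value at $z_0$, and the mode is zero. Hence $\|e^{v\mathcal L}\|_n\le Ce^{-\lambda_0v}$ for some $\lambda_0>0$.

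\emph{Perturbed linear equations.} Consider
\be
\dot Y=\mathcal LY+\xi\,\partial Y+BY+F,\label{pert}
\ee
where $n\ge1$, and the function $\xi(v,z)$ and the operator $B(v)$ have $C^n$ norm and operator norm at most $\eta$. First let $F=0$ and start at $v=0$. Duhamel's formula gives
\be
\|Y(v)\|_{n-1}\le Ce^{-\lambda_0v}\|Y(0)\|_{n-1}+C\eta\int_0^ve^{-\lambda_0(v-v')}\|Y\|_n\,dv' .
\ee
For the $n$th derivative we use \eq{red} along the perturbed characteristics. After reducing $\lambda_0$ if necessary,
\be
\sup|\partial^nY(v)|\le Ce^{-\lambda_0v}\|Y(0)\|_n+C\int_0^ve^{-\lambda_0(v-v')}\big(\|Y\|_{n-1}+\eta\|Y\|_n\big)dv' .
\ee
Fix $\lambda<\lambda_0$ and let $y=\sup_{v'\le v}e^{\lambda v'}\|Y(v')\|_n$. The two inequalities give $y\le C\|Y(0)\|_n+C\eta y$, which bounds $y$ for small $\eta$. Restoring $F$ by Duhamel's formula,
\be
\|Y(v)\|_n\le Ce^{-\lambda(v-v_0)}\|Y(v_0)\|_n+C\int_{v_0}^ve^{-\lambda(v-v')}\|F\|_n\,dv' .\label{decay}
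\ee
Below we apply this a finite number of times, reducing $\lambda$ as needed.

\emph{The nonlinear solution.} Since $G(0,M_F;0,0)=0$, equation \eq{tr} has the form \eq{pert} with $F=0$ and $\eta=O(\|Y\|_n+|M_F-M_0(\te)|)$. At $v=\te$ this is small for large $\omega$. By \eq{decay} and continuity it stays small, so the solution exists for all $v$ and decays.

Split $Y$ into its vector and tensor parts $Y_V$ and $Y_T$, and let $\delta_V$ and $\delta_T$ be their norms at $\te$. By covariance under rotation by $\pi$, the right-hand side of the $Y_V$ equation is odd in $Y_V$, and that of the $Y_T$ equation is even. The first thus has the form \eq{pert} with $F=0$, and the second with $F=O(\|Y_V\|^2)$. Therefore
\be
\|Y_V\|_n\le C\delta_V\,e^{-\lambda(v-\te)},\qquad \|Y_T\|_n\le C(\delta_T+\delta_V^2)\,e^{-\lambda(v-\te)} .\label{VT}
\ee
These norms control $D_n^V$ and $D_n^T$.

\emph{The probe.} Linearize \eq{Mdot} and \eq{tr} about this solution, with $\delta E=\hat n\,\delta(v-t')$. The probe makes $\delta\cA$ jump by $\hat n$, which by \eq{shift} is equivalent to a jump $\rho\hat n/k$ of $\delta c'(0)$. In equilibrium this is the only jump. Afterwards $\delta M$ is constant and $\delta Y$ obeys an equation of the form \eq{pert}.

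We use rotation by $\pi$ again. The jumps of $(\delta Y_T,\delta M)$, and the couplings between these variables and $\delta Y_V$, are $O(\|Y_V\|)$. The jump of $\delta Y_V$ and its coupling to itself differ from their equilibrium values at mass $M_F$ by $O(\|Y_T\|+\|Y_V\|^2)$. Apply \eq{decay} successively to $\delta Y$, to $\delta Y_T$, and to the difference between $\delta Y_V$ and its equilibrium counterpart. Since $K\hat n=-\delta\alpha'(0)$, we find
\be
|K(t,t')-K_{\rm eq}(t-t')|\le C(\delta_T+\delta_V^2)\,e^{-\lambda(t-\te)} .\label{Kbound}
\ee
These steps use finitely many additional $z$ derivatives of the background, as does each $t$ derivative of \eq{Kbound}. They are available because $n$ is arbitrary.

Equations \eq{endsmall}, \eq{VT} and \eq{Kbound} prove result 1. They also prove result 2, once we know that $\delta_V=O(\omega^{-3})$ and $\delta_T=O(\omega^{-4})$ for every waveform. We show this next.

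\section{Leading deviations from thermality}\label{app:leading}

We work with the series of Appendix~\ref{app:expansion} and write $O_j$ for $O(\omega^{-j})$. Dots are total time derivatives. Their inverse $d^{-1}$ on series of zero mean gains one order. Define
\be
X=d^{-2}E=O_2,\qquad Q=(XX^T)^{\rm TF},\qquad m=\tfrac12d^{-1}\big(E^2-\av{E^2}\big)=O_1 ,
\ee
so that $\cA=\dot X$ and $E=\ddot X$.

\emph{General waveform.} We have $\tilde Y_1=0$ because $G(0,M;0,E)=0$. The source for $\bar Y_1$ is linear in $\cA$ and independent of $E$, so it has zero mean. Hence $Y=O_2$, and \eq{constr} and \eq{Mdot} give $N=1+O_4$ and $f=f_0-z^3m+O_2$. At first order, \eq{eal}--\eq{eg} yield $\tilde\gamma_2=0$ and (compare \cite{B2})
\be
\tilde\alpha=-\tfrac16\rho^2z^3X+O_3,\qquad \tilde c=-\tfrac14k\rho z^2X+O_3 .\label{osc}
\ee
The averaged vector equations have no source at second order, so $\bar\alpha,\bar c=O_3$. This proves $\delta_V=O_3$.

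From \eq{osc}, $\Sigma^{\rm TF}=\frac12\rho^2z^2\ddot Q+O_3$. The mean of $\ddot Q$ is $O_4$, so $\bar\gamma=O_3$, and \eq{eg} gives
\be
\tilde\gamma=\tfrac1{16}\rho^2z^5\dot Q+O_4 .\label{gosc}
\ee
To see that $\bar\gamma$ is smaller still, use \eq{eal} to write the exact identity
\be
\nabla a\cdot\nabla a^T+Nz^2qq^T=\tfrac12\nabla\!\cdot\!\nabla\big(aa^T-\cA\cA^T\big)+{\rm sym}\Big[kNz^2\,b\,q^T-a\,(\nabla h\cdot h^{-1}\nabla a)^T\Big].\label{virial}
\ee
When the right-hand side is averaged, the only terms that could be larger than $O_4$ are the symmetrized products of $\cA$ with the leading parts of $\tilde\alpha$ and $\tilde b$. By \eq{osc} their means are proportional to $\partial_v\av{XX^T}$, which is $O_4$. The term $\av{m\tilde\gamma'}$ on the left of \eq{gam} is also $O_4$. Hence $\bar\gamma=O_4$, which completes the proof of result 2.

Equations \eq{bdy} and \eq{osc} give $\tilde a_1=-\frac14\rho^2d^{-2}X+O_5$. Averaging \eq{Mdot} then gives $\partial_v\bar\epsilon=\av{E^2}+\frac14\rho^2\av{X^2}+O_5$, which implies \eq{heat}.

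\emph{Linear polarization.} All vectors now point along $x$, and $\bar\alpha=\bar c=0$ by symmetry. One more iteration of \eq{eal} and \eq{ec} gives, with $X_1=d^{-1}X$,
\begin{align}
\alpha&=-\tfrac16\rho^2z^3X+\rho^2\big(-\tfrac14z^2f_0+\tfrac1{32}k^2z^4+\tfrac1{72}\rho^2z^6\big)X_1+O_4,\\
b&=-\tfrac14k\rho zX+k\rho\big(-\tfrac14+\tfrac18k^2z^2+\tfrac5{32}M_0z^3-\tfrac1{48}\rho^2z^4\big)X_1+O_4 .
\end{align}
Let $W=\Omega^2/2\omega^4$. Up to $O_5$ we have $\av{X^2}=W$, $\av{\cA X}=\dot W/2$ and $\av{\cA X_1}=-W$. To the same accuracy,
\begin{align}
u\equiv\av{a^2-\cA^2}&=\rho^2\big[\big(\tfrac12z^2f_0-\tfrac1{16}k^2z^4\big)W-\tfrac16z^3\dot W\big],\\
\av{bq}&=k\rho^2\big[\big(\tfrac14-\tfrac1{16}k^2z^2-\tfrac5{32}M_0z^3+\tfrac1{16}\rho^2z^4\big)W-\tfrac18z\dot W\big].
\end{align}
Three further terms contribute to the average of the $xx-yy$ component of \eq{gam}. They come from $-z^3m$ in the wave operator of \eq{virial}, from the last term of \eq{virial}, and from $-z^3m$ on the left of \eq{gam}. In that order they are
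\be
\rho^2z^4\Big[\tfrac52\av{mX\dot X}+\tfrac5{16}\av{X\dot X^2\ddot X}-\tfrac{25}8\av{mX\dot X}\Big]=-\tfrac5{128}\rho^2z^4\Omega^2W .
\ee
Here we used $X\simeq-\omega^{-2}\Omega\cos\theta$ and $m\simeq\Omega^2\sin2\theta/8\omega$, so that $\av{mX\dot X}=-\Omega^2W/16$ and $\av{X\dot X^2\ddot X}=-\Omega^2W/4$. The fourth-order part $g$ of $\bar\gamma_{xx}-\bar\gamma_{yy}$ therefore solves
\begin{gather}
\nabla_0\!\cdot\!(z^{-2}\nabla_0g)-k^2z^{-2}g=-\mathcal S,\nonumber\\
\mathcal S=\tfrac12(f_0u')'-\dot u'+kz^2\av{bq}-\tfrac5{128}\rho^2z^4\Omega^2W ,\label{geq}
\end{gather}
with zero initial data, where $\nabla_0$ is built from $f_0$.

For a short envelope, measure $v$ and $z$ in units of $\te$, with $\Omega^2\propto1/\te$ at fixed fluence. Only $z=O(\te)$ can influence the boundary at $\te$. In this region $f_0=1$ and the mass term is negligible, and
\be
\mathcal S=\tfrac12\rho^2\big(W-3z\dot W+z^2\ddot W\big),
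\ee
all up to relative corrections $O(\te^2)$. By Gronwall's inequality these change the solution by a relative $O(\te^2)$. Equation \eq{ew} for $w=g''/z$ becomes
\be
2\dot w-w'=3\mathcal S+z\mathcal S'=\rho^2\big(\tfrac32W-6z\dot W+\tfrac52z^2\ddot W\big).
\ee
Integrate along $z=(\te-v)/2$. By parts, $\int z\dot Wdv=\int z^2\ddot Wdv=\frac12\int Wdv$, so
\be
w(\te,0)=\tfrac12\rho^2\big(\tfrac32-3+\tfrac54\big)\int W\,dv=-\tfrac18\rho^2\int W\,dv .
\ee
Now $\Pi_{xx}-\Pi_{yy}=w(\te,0)/2$ and $\int Wdv=(\epsilon_F-\epsilon_I)/\omega^4$ to this order. This proves \eq{aniso}.

\emph{Two colors.} Average \eq{eal} and \eq{ec} at third order. The sources come from the term $-z^3m$ in $f$ and from $\av{\tilde\gamma'E}$. Writing $\bar c=k\hat c$ and using \eq{osc} and \eq{gosc}, we get
\begin{align}
2\partial_v\bar\alpha'-(f_0\bar\alpha')'+\rho^2z^2\bar\alpha+k^2\rho z\hat c&=\tfrac52\rho^2z^4\big(\Lambda+\tfrac18\Xi\big),\label{m1}\\
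2\partial_v\hat c'-(f_0\hat c')'+(f_0'/z+k^2)\hat c+\rho z\bar\alpha&=\tfrac54\rho z^3\Lambda .\label{m2}
\end{align}
With $\kappa=\omega^{-3}\Omega_1^2\Omega_2\sin\varphi$, the two averages are
\be
\Lambda=\av{mX}=-\tfrac12\av{E^2\,d^{-3}E}=-\tfrac{15}{64}\kappa,\qquad
\Xi=\av{X\dot X\ddot X}=-\tfrac12\av{\cA^3}=\tfrac3{16}\kappa .
\ee
To leading order in the pump amplitude, $M_0$ can be replaced by a constant $M$. Define
\be
I=\frac2{z_0^2}\int_0^{z_0}z\Big(\hat c'-\frac{\rho}{3M}\,\bar\alpha'\Big)dz .
\ee
At $k=0$, integration by parts over $[0,z_0]$ gives
\be
\int z\big[(f_0\hat c')'-f_0'\hat c/z\big]dz=0,\qquad \int z\big[(f_0\bar\alpha')'-\rho^2z^2\bar\alpha\big]dz=-3M\int z^2\bar\alpha\,dz .
\ee
The homogeneous terms therefore cancel in $\dot I$, and
\be
\dot I=\rho z_0^3\Big[\frac\Lambda4-\frac5{18}\frac{\mu\rho}{\epsilon}\Big(\Lambda+\frac\Xi8\Big)\Big]=-\frac{15}{256}\,\rho z_0^3\Big(1-\frac{\mu\rho}\epsilon\Big)\kappa .\label{Idot}
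\ee

It remains to identify $I$ with the amplitude of the slow mode. At $k=0$ a regular static solution of the homogeneous equations has $\bar\alpha=0$, by positivity of $\int(f_0\bar\alpha'^2+\rho^2z^2\bar\alpha^2)dz$, and then $\hat c\propto z$. The solution $\hat c=z$ has $I=1$. Since $I$ is conserved in the absence of sources, zero is a simple eigenvalue and $I$ gives the projection onto it. The eigenvalue is isolated because the essential growth bound is negative.

Measure $z$ in units of $z_0$. The $k$-dependent part of $f_0$ then vanishes at the horizon, so the $k^2$ terms are a relatively bounded perturbation and change the projection by $O(k^2)$. Evaluating $\dot I$ on $\hat c=z$ gives the perturbed eigenvalue,
\be
-\frac{k^2z_0}3\Big(1-\frac{\rho^2z_0}{4M}\Big)=-\frac{k^2}{3Mz_0^2}=-\frac1{\tau_Q},
\ee
in agreement with \cite{Davison}. On this mode $P_x=k^2\hat c'(0)=k^2I$ to leading order, and integrating \eq{Idot} over the pulse gives \eq{Pstar}.

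\end{document}
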